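\documentclass[preprint,jcp,floats,amsmath,amssymb]{revtex4}

\begin{document}
\title{Molecular finite-size effects in non-equilibrium chemical systems:
exact solutions and necessary and sufficient conditions for well-mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excluded volume reaction-diffusion master equation (vRDME) describes
stochastic chemical kinetics on a lattice whose voxels cannot be shared. Its
known solution requires detailed balance and molecules of equal size, and is
well mixed: it depends only on the total molecule numbers. Here we remove both
requirements and determine how far a solution of this kind extends. We show that
(i) for arbitrary sizes and shapes, the steady state is well mixed and exactly
known if the reactions occupying each region of space are complex balanced among
themselves, with a closed form in any dimension for sizes on nested grids;
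(ii) given inert crowders, enough molecules and enough room, this condition is
also necessary; (iii) for equal sizes on a regular lattice, well-mixing is
decided by a two-voxel problem, both in steady state and in time, and occurs in
some networks which are not complex balanced; (iv) for all other open networks of
equal-sized molecules, the relative entropy per voxel from the product form is of
the order of the squared two-voxel imbalance, uniformly in the compartment size.
Unequal sizes can also reverse the sub-Poissonian noise and the negative
covariances found for equal sizes.
\end{abstract}

\maketitle

\section{Introduction}

Intrinsic noise in chemical systems is commonly modelled by the chemical master
equation (CME) and by its spatial version, the reaction-diffusion master equation
(RDME) \cite{Gillespie}. Both treat molecules as points, although macromolecules
fill a sizeable part of a cell \cite{Zhou}. Cianci, Smith and Grima \cite{CSG}
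addressed this with the vRDME, in which a voxel holds at most one molecule.
Building on van Kampen's solution of the CME \cite{vK}, they showed that in
detailed balance the steady state is a multinomial distribution constrained by
the conservation laws. It does not depend on the diffusion coefficients, and it
agrees with the solution of a non-spatial equation, the vCME. They left open the
treatment of non-equilibrium steady states, of time dependence and of unequal
molecular sizes.

For point particles much is known away from equilibrium. A network is
\emph{complex balanced} if, at some positive concentrations, each complex (each
side of a reaction) is formed as fast as it is consumed \cite{HornJackson}. The
CME then has a constrained Poisson steady state \cite{ACK}, and the steady state
of the RDME is independent of diffusion \cite{VuHasegawa}. There is a related
criterion for time-dependent Poisson solutions \cite{ASY}. Cappelletti and Wiuf
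\cite{CW} obtained converse results for the CME, starting from a distribution
which is assumed to be complex balanced or of Poisson form.

Less is known for interacting molecules. Complex balance has been extended to
non-ideal mixtures described by a free energy, in a well-stirred master equation
\cite{MC} and in deterministic reaction-diffusion equations \cite{MC,Avanzini}.
Unequal sizes have been simulated by assigning a free energy to each voxel
\cite{Acda}. These approaches assume mixing, at least locally, and so cannot say
when it holds. For lattice particle systems, Fredes and Marckert \cite{FM} gave
algebraic tests of whether a prescribed product or Markov distribution is
stationary.

In this paper we ask which vRDMEs have a well-mixed solution \emph{of any
functional form}. Our sufficient conditions rest on the cancellation of fluxes
familiar from Refs.~\cite{ACK,ASY,FM}. Our main results are the converse
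theorems, Statements 2--4, which to our knowledge are new. They show that
well-mixing by itself forces both the form of the solution and the balance
condition. Section II defines the model for arbitrary shapes and Section III
gives its exact solution. Section IV proves the converse in the presence of
crowders. Section V classifies the well-mixed solutions for equal sizes on
regular lattices, and Section VI bounds the error of the product form when it is
not exact. We conclude in Section VII.

\section{The \lowercase{v}RDME for molecules of arbitrary size and shape}

\textbf{Configurations}. The compartment consists of $N$ voxels. Each species
$X_1,\dots,X_M$ has a list of permitted footprints. These are non-empty sets of
voxels, one for each position and orientation of the molecule. A configuration
$\eta$ is a set of molecules with disjoint footprints. We write $n(\eta)$ for its
vector of molecule numbers and $W(n)$ for the number of configurations with
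$n(\eta)=n$.

\textbf{Reactions}. A reaction channel consists of a non-empty set of voxels $U$,
called its \emph{region}, and two configurations $\xi\neq\xi'$ lying inside $U$,
called its \emph{patterns}. Let $\eta|_U$ be the set of molecules of $\eta$ which
overlap $U$. Whenever $\eta|_U=\xi$, the channel replaces $\xi$ by $\xi'$ at rate
$k_U(\xi,\xi')$. A reaction thus needs its region to be free of all other
molecules. Reactions may be irreversible and of any order. A species which occurs
in no pattern is \emph{inert}.

\textbf{Diffusion}. Molecules move or rotate into empty space, each move having
the same rate as its reverse. The rates may depend on the species. With
distributions written as row vectors, the vRDME is
\begin{equation}
\frac{dP}{dt}=PL,\qquad L=K+DS,
\end{equation}
where $K$ is the rate matrix of the reactions, $S$ is the symmetric rate matrix
of diffusion and $D$ sets its overall speed. The rows of a rate matrix sum to
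zero. The model of Ref.~\cite{CSG} is the case in which footprints are single
voxels and regions are single voxels or pairs of neighbours.

\textbf{Well-mixed distributions}. We call $P$ well mixed if $P(\eta)$ depends
only on $n(\eta)$. Since $S$ is symmetric and conserves $n$, such a distribution
satisfies $PS=0$. Well-mixing is the assumption behind the vCME, whose
propensities are the reaction rates averaged over all configurations with given
$n$. The global distribution of a well-mixed solution therefore solves the vCME
exactly.

\section{Exact solution of the \lowercase{v}RDME in non-equilibrium conditions}

For positive activities $z=(z_1,\dots,z_M)$ let $z^n=\prod_i z_i^{n_i}$, and
define the net flux into the pattern $\xi$ of region $U$ by
\begin{equation}\label{b}
b_U(\xi)=\sum_{\xi'}\bigl[k_U(\xi',\xi)\,z^{n(\xi')}
-k_U(\xi,\xi')\,z^{n(\xi)}\bigr].
\end{equation}
We set $b_U(\xi)=0$ if $\xi$ is not a pattern of $U$. The system is \emph{region
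balanced} if there is one $z$ for which $b_U(\xi)=0$ for all $U$ and $\xi$.
Detailed balance is the special case in which each term of Eq.~(\ref{b})
vanishes.

\textbf{Statement 1.} \emph{A region balanced system with conservation laws
$f_j(n)=c_j$ has, for all diffusion rates, a well-mixed steady state whose local
and global distributions are}
\begin{equation}\label{sol}
P(\eta)=\frac{z^{n(\eta)}}{Z}\prod_j\delta\bigl(f_j(n(\eta)),c_j\bigr),\qquad
P(n)=\frac{W(n)\,z^{n}}{Z}\prod_j\delta\bigl(f_j(n),c_j\bigr),
\end{equation}
\emph{where $Z$ is a normalisation constant.}

\subsection{Derivation of Statement 1}

Replacing one pattern of $U$ by another never creates an overlap and leaves all
other molecules unchanged. Collecting gain and loss terms region by region gives
\begin{equation}\label{identity}
\sum_{\eta'}z^{n(\eta')}K(\eta',\eta)
=\sum_U z^{\,n(\eta)-n(\eta|_U)}\,b_U(\eta|_U).
\end{equation}
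Region balance makes the right side zero, and $S$ annihilates any function of
$n$. No transition changes $f_j$, so the Kronecker deltas preserve stationarity.
Summing over configurations with given $n$ yields $P(n)$. This is the argument of
Anderson, Craciun and Kurtz \cite{ACK}, with each placed molecule and each empty
voxel regarded as a species.

Because $z^{n(\eta)}$ is positive everywhere, no configuration is transient. If
jamming splits the configurations into several communicating classes, then the
steady states are the mixtures of the restrictions of $z^{n(\eta)}$ to these
classes.

\textbf{Networks covered}. Every complex balanced network has a region balanced
realisation, whatever the molecular shapes. Let its reactions be $y\to y'$ with
rate constants $\kappa_{yy'}$. For each connected component of the graph of
complexes, choose regions large enough to hold each complex of that component.
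Let $W_U(y)$ be the number of ways of placing $y$ in $U$. Give every placement
$\xi$ of $y$ and $\xi'$ of $y'$ the rate
$k_U(\xi,\xi')=\kappa_{yy'}/[W_U(y)W_U(y')]$. Then
\begin{equation}
b_U(\xi)=\frac{1}{W_U(y)}\sum_{y'}
\bigl[\kappa_{y'y}z^{y'}-\kappa_{yy'}z^{y}\bigr],
\end{equation}
which vanishes at the complex balanced concentrations. The shared region plays a
part similar to that of the common rate prefactor assumed in Ref.~\cite{MC}.

\subsection{Closed form for molecules of various sizes}

All of the geometry in Eq.~(\ref{sol}) is contained in $W(n)$. This can be
evaluated in any dimension if each size of molecule has its own grid and the
grids are nested, as in the equilibrium mixture of cubes studied by Jansen
\cite{Jansen}. Let grid $j$ partition the compartment into cells of $\omega_j$
voxels, with $\omega_1<\dots<\omega_J$, and let each cell be a union of cells of
grid $j-1$. A molecule of size $\omega_j$ may fill any cell of grid $j$.

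Let $m_j$ be the number of molecules of size $\omega_j$, and place the molecules
in order of decreasing size. Wherever the larger ones lie, they leave
$N_j=(N-\sum_{l>j}\omega_lm_l)/\omega_j$ free cells of grid $j$. Hence
\begin{equation}\label{nested}
P(n)=\frac1Z\prod_{i=1}^M\frac{z_i^{n_i}}{n_i!}\;
\prod_{j=1}^J\frac{N_j!}{(N_j-m_j)!}\;\prod_l\delta\bigl(f_l(n),c_l\bigr)
\end{equation}
if all $m_j\le N_j$, and $P(n)=0$ otherwise. For $J=1$, $\omega_1=1$ and detailed
balance this is the solution of Ref.~\cite{CSG}, with $z_i$ the ratio of the
concentration of $X_i$ to that of empty space.

\subsection{Statistical measures and Physical implications}

For equal sizes and no conservation laws, all Fano factors are below one and all
covariances are negative \cite{CSG}. Consider instead two sizes, $1$ and $r$,
again without conservation laws. Let $\zeta_1$ and $\zeta_r$ be the sums of the
activities of the small and of the large species. By Eq.~(\ref{sol}) the $N/r$
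large cells are independent, and each holds a large molecule with probability
$\phi=\zeta_r/[\zeta_r+(1+\zeta_1)^r]$. The number $N_1$ of remaining voxels thus
has mean $N(1-\phi)$ and variance $rN\phi(1-\phi)$. Given $N_1$, the small
species are multinomial with probabilities $p_i=z_i/(1+\zeta_1)$. Averaging over
$N_1$ gives, for small species $i\neq k$,
\begin{equation}\label{fano}
F_i=1+p_i\,(r\phi-1),\qquad
\mathrm{Cov}(n_i,n_k)=Np_ip_k(1-\phi)(r\phi-1).
\end{equation}
\emph{The small species become super-Poissonian and positively correlated once the
volume fraction of large molecules exceeds $1/r$.} For cubes whose sides differ
by a factor of two, the threshold is $1/8$. The cause is that fluctuations in the
number of large molecules change the space available to all small ones at once.

\subsection{Application: irreversible binding cycle}

Consider the driven system
\begin{equation}\label{cycle}
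X_1+X_2\xrightarrow{k_1}X_3\xrightarrow{k_2}X_4\xrightarrow{k_3}X_1+X_2 .
\end{equation}
Let $X_1$ and $X_2$ fill one voxel, and let $X_3$ and $X_4$ fill two neighbouring
voxels. Inert single-voxel crowders may be present. All three steps have a pair
of neighbours as their region, and dissociation gives each order of the products
at rate $k_3/2$. Region balance reads $2k_1z_1z_2=k_2z_3=k_3z_4$, which is
solvable for all rate constants. Let $m=n_3+n_4$, and let $\mathcal M_m$ be the
number of ways of choosing $m$ disjoint permitted pairs. The number of empty
voxels is conserved, so at fixed $n_1+m$ and $n_2+m$ we obtain
\begin{equation}
P(n)\propto\mathcal M_m\,m!\,(N-2m)!\;
\frac{(2k_1/k_2)^{n_3}(2k_1/k_3)^{n_4}}{n_1!\,n_2!\,n_3!\,n_4!}.
\end{equation}
On nested grids $\mathcal M_m=\binom{N/2}{m}$.

\section{Well-mixed steady states of chemical systems with inert crowders}

We now show that region balance is necessary. Suppose that one species, the
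\emph{crowder}, is inert and can occupy any single voxel. For a region $U$, let
$\bar U$ be the union of all regions which intersect $U$. The \emph{wall} of $U$
is the configuration with a crowder in each voxel of $\bar U\setminus U$.

We need a condition which excludes very low copy numbers and close packing. Let
$u$ be the largest number of voxels in a region. Let $v_1,v_2,\dots$ be the
distinct reaction vectors $n(\xi')-n(\xi)$. Choose an integer basis of the
solutions of $\sum_j\gamma_jv_j=0$, and let $\ell\ge1$ be an integer which bounds
$\sum_j|\gamma_j|$ on this basis. Put $R=(\ell+1)u$. Given $n^*$, let
$\mathcal B$ be the set of integer vectors which agree with $n^*$ in the inert
species and differ from it by at most $R$ in each of the others. We call $n^*$
\emph{roomy} if, for every $m\in\mathcal B$ and every region $U$, some
configuration with molecule numbers $m$ consists of the wall of $U$ and of
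molecules lying outside $\bar U$.

This asks for $R$ copies of each reacting species, enough crowders for one wall,
and some spare space. For reactions of bounded range, the numbers of molecules
required do not grow with $N$.

\textbf{Statement 2.} \emph{Let $P$ be a steady state which gives positive
probability to a roomy vector $n^*$. If $P$ is well mixed, then the system is
region balanced. The same conclusion holds if $P$ is a steady state for two
different values of $D$, provided that for each $n\in\mathcal B$ diffusion
connects all configurations with molecule numbers $n$.}

\subsection{Derivation of Statement 2}

Under the first hypothesis $PS=0$, and so $PK=0$. Under the second, subtracting
the two stationary equations gives $PS=PK=0$. Since $S$ is symmetric, $P$ is then
constant on any set connected by diffusion. In both cases there is a function $g$
such that
\begin{equation}\label{hyp}
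PK=0,\qquad P(\eta)=g(n(\eta))\ \text{ if } n(\eta)\in\mathcal B,
\qquad g(n^*)>0 .
\end{equation}
The idea is that $PK=0$ must also hold on those rare configurations in which the
crowders seal off a single region.

\textbf{Step 1: isolating a region}. Fix $U$ and call its wall $\beta$. Consider
the configurations $\xi\cup\beta\cup\chi$, where $\xi$ lies in $U$ and contains
no crowder, and $\chi$ lies outside $\bar U$. Patterns contain no crowders, so a
channel can lead into or out of such a configuration only if its region $U'$
avoids the wall. If $U'$ intersects $U$, then $U'\subset\bar U$ and hence
$U'\subset U$. Otherwise $U'$ is disjoint from $\bar U$.

These configurations therefore form a diagonal block of $K$, equal to
$K^U\otimes I+I\otimes K^{\rm out}$. Here $K^U$ acts on $\xi$ and contains all
channels with $U'\subset U$, while $K^{\rm out}$ acts on $\chi$. By Lemma 1 of
Appendix A, for every $\chi$,
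\begin{equation}\label{cavity}
\xi\mapsto P(\xi\cup\beta\cup\chi)\quad\text{is stationary for }K^U .
\end{equation}

\textbf{Step 2: constructing the activities}. Take a channel $\xi\to\xi'$ of $U$
with reaction vector $v$. Since $n^*$ is roomy, we can choose $\chi$ so that
$\xi\cup\beta\cup\chi$ has molecule numbers $n^*$. The stationary vector
(\ref{cavity}) is then positive at $\xi$. Thus $\xi$ belongs to a closed
communicating class of $K^U$, which must also contain $\xi'$. On a closed class,
all non-negative stationary vectors are multiples of one positive vector. Hence
there is a number $\theta>0$, independent of $\chi$, such that
$P(\xi'\cup\beta\cup\chi)=\theta\,P(\xi\cup\beta\cup\chi)$. Varying $\chi$ gives
\begin{equation}\label{ratio}
g(n+v)=\theta\,g(n)
\end{equation}
whenever $n,n+v\in\mathcal B$ are within $\ell u$ of $n^*$ in each component. A
suitable $\chi$ exists because $n-n(\xi)\in\mathcal B$. Setting $n=n^*$ shows
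that $\theta$ depends only on $v$. We write $\theta_j$ for its value at $v_j$.

Let $\gamma$ be one of the basis relations. Starting at $n^*$, take $|\gamma_j|$
steps of $\mathrm{sign}(\gamma_j)\,v_j$ for each $j$. This walk stays within
$\ell u$ of $n^*$ and returns to it. Equation (\ref{ratio}) and $g(n^*)>0$ give
$\sum_j\gamma_j\ln\theta_j=0$. The numbers $\ln\theta_j$ thus obey every linear
relation obeyed by the $v_j$, and so the equations $v_j\cdot\ln z=\ln\theta_j$
have a solution. We have found $z>0$ with $\theta_j=z^{v_j}$ for all $j$.

\textbf{Step 3: balance of each region}. Let $\xi$ be a pattern of $U$, and again
choose $\chi$ so that the molecule numbers are $n^*$. By Eq.~(\ref{ratio}), a
configuration which leads to $\xi\cup\beta\cup\chi$ through a reaction vector $v$
has probability $g(n^*)z^{-v}$. Condition (\ref{cavity}) at $\xi$ therefore
becomes $\sum_{\xi''}z^{n(\xi'')}K^U(\xi'',\xi)=0$. Applying Eq.~(\ref{identity})
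inside $U$, we find
\begin{equation}
b_U(\xi)+\sum_{U'\subsetneq U}z^{\,n(\xi)-n(\xi|_{U'})}\,b_{U'}(\xi|_{U'})=0 .
\end{equation}
Induction on the number of voxels in $U$ gives $b_U(\xi)=0$ for all $U$ and
$\xi$, which proves Statement 2.

\subsection{Physical implications}

\textbf{Complex balance is not enough}. For point particles, the cycle
(\ref{cycle}) is complex balanced for all rate constants. Suppose that we model
it with equal sizes, as in Ref.~\cite{CSG}. Binding then releases an empty voxel,
and $X_3\to X_4$ is the only channel whose region is a single voxel. The pattern
$X_4$ of that region has an inflow and no outflow, so region balance fails for
all positive rate constants. With crowders present, no steady state which gives
weight to a roomy vector is well mixed. Yet the same cycle was exactly solvable
in Section III, where volumes were additive. \emph{Away from equilibrium,
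molecular sizes decide whether a non-spatial description is exact.}

\textbf{Average mass action implies well-mixing}. Suppose that the dynamics is
irreducible once the conserved quantities are fixed. Suppose also that, in the
steady state and conditional on $n$, each event $\eta|_U=\xi$ with $\xi$ a
pattern has its well-mixed probability. Put $\nu(\eta)=P(n(\eta))/W(n(\eta))$. At
fixed $n$, the function $V=(\nu L)/\nu$ is a linear combination of the indicators
of these events. Thus $\langle V\rangle_P=\langle V\rangle_\nu=0$, and Lemma 2 of
Appendix A gives $P=\nu$. Statement 2 therefore applies under this apparently
weaker assumption too.

\textbf{Some copy number condition is needed}. Consider
$2X_1\rightleftharpoons X_1+X_2\rightleftharpoons2X_2$ with equal sizes and only
two reacting molecules. The three compositions form a linear chain, so there is a
well-mixed steady state for all rate constants. Region balance, in contrast,
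imposes a relation between the two equilibrium constants.

\section{Well-mixed solutions for equal sizes on regular lattices}

Without crowders, the imbalances of different regions can cancel. We now classify
this possibility for single-voxel molecules whose reactions involve one voxel or
two neighbours. Each voxel $x$ is in a state $\eta_x\in\{0,\dots,M\}$, where
$X_0$ is empty space. Well-mixing now means invariance under permutations of the
voxels.

We describe a lattice by contact weights $w_{xy}=w_{yx}\ge0$ for $x\ne y$, which
multiply the rates of all two-voxel events. It is \emph{$q$-regular} if
$\sum_yw_{xy}=q>0$ for every $x$. The usual periodic lattices have weights $0$ or
$1$, with $q$ the coordination number. A lattice is \emph{spatial} if its weights
are not all equal. When they are all equal, the molecule numbers obey the vCME.

Let $K^{(1)}$ be the rate matrix of the one-voxel reactions. Let $K^{(2)}$ be
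that of the two-voxel reactions and diffusion, taken to be invariant under
exchange of the two voxels. Define
\begin{equation}\label{T}
T=K^{(1)}\otimes I+I\otimes K^{(1)}+qK^{(2)} .
\end{equation}
This is the vRDME of just two voxels, with the two-voxel rates multiplied by $q$.
Writing $T_{xy}$ for $T$ acting on voxels $x$ and $y$, the rate matrix of any
$q$-regular lattice is
\begin{equation}\label{Lw}
L_w=\frac1q\sum_{x<y}w_{xy}T_{xy}.
\end{equation}
If $T$ is irreducible then so is $L_w$, since every voxel has a neighbour. We
denote the average distribution of a pair of neighbours by
$C(a,b)=(Nq)^{-1}\sum_{x\ne y}w_{xy}P(\eta_x=a,\eta_y=b)$.

\textbf{Statement 3.} \emph{Let $T$ be irreducible with steady state $\mu$, and
let $P$ be the steady state on one spatial $q$-regular lattice with $N\ge4$. The
following are equivalent:}
\begin{itemize}
\item[(a)] \emph{$\mu(a,b)=\rho_a\rho_b$ for some probability vector $\rho$;}
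\item[(b)] \emph{$P=\rho^{\otimes N}$ for some $\rho$, so that the global
distribution is Multinomial $(N,\rho)$;}
\item[(c)] \emph{$P$ is well mixed;}
\item[(d)] \emph{neighbours are uncorrelated, i.e., $C$ is the product of its
marginals.}
\end{itemize}
\emph{For $N\ge8$ they are also equivalent to:}
\begin{itemize}
\item[(e)] \emph{the global steady-state distribution is the same for all
connected $q$-regular choices of weights on $N$ voxels.}
\end{itemize}
\emph{When they hold, $\rho^{\otimes N}$ is stationary for every $N$, every
$q$-regular lattice and all diffusion coefficients.}

\textbf{Statement 4.} \emph{Let $T$ be arbitrary, and let
$P(0)=\rho(0)^{\otimes N}$ on a spatial $q$-regular lattice with $N\ge4$. Then
$P(t)$ is well mixed for all $t\geq0$ if and only if
$\mu(t)=(\rho(0)\otimes\rho(0))e^{tT}$ has the form $\rho(t)\otimes\rho(t)$ for
all $t\geq0$. In that case $P(t)=\rho(t)^{\otimes N}$.}

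\subsection{Derivation of Statements 3 and 4}

The main tool is Lemma 3 of Appendix B. It shows that a well-mixed solution on
one spatial lattice is a solution on every $q$-regular lattice, connected or not.
We apply it to the \emph{split lattice}, in which $w_{12}=q$, the other $N-2$
voxels are joined to each other with weights $q/(N-3)$, and all remaining weights
vanish. There, voxels 1 and 2 evolve under $T$ independently of the rest.

\textbf{(a) implies (b)--(e)}. If $(\rho\otimes\rho)T=0$, then each term of
Eq.~(\ref{Lw}) annihilates $\rho^{\otimes N}$, whatever $N$ and $w$. Diffusion
contributes nothing to $(\rho\otimes\rho)T$. This gives (b), (e) and the last
claim of Statement 3. Clearly (b) implies (c) and (d).

\textbf{(c) implies (a)}. By Lemma 3, $P$ is also the steady state of the split
lattice. Hence voxels 1 and 2 have joint distribution $\mu$, while voxels 1 and 3
are independent. By well-mixing these two pairs have the same distribution, so
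$\mu=\rho\otimes\rho$.

\textbf{(d) implies (b)}. For a positive probability vector $\rho$, define the
\emph{two-voxel imbalance}
\begin{equation}\label{Q}
Q(a,b)=\frac{[(\rho\otimes\rho)T](a,b)}{\rho_a\rho_b}.
\end{equation}
It is symmetric and satisfies $\sum_{a,b}\rho_a\rho_bQ(a,b)=0$. For
$\nu=\rho^{\otimes N}$, Eq.~(\ref{Lw}) gives
\begin{equation}\label{V}
V=\frac{\nu L_w}{\nu}=\frac1q\sum_{x<y}w_{xy}Q(\eta_x,\eta_y),\qquad
\langle V\rangle_P=\frac N2\sum_{a,b}Q(a,b)\,[C(a,b)-\rho_a\rho_b].
\end{equation}
Take $\rho$ to be the marginal of $C$, which is positive by irreducibility. Under
(d) we have $\langle V\rangle_P=0$, and Lemma 2 gives $P=\nu$.

\textbf{(e) implies (a)}. The steady state is unique for all $q$-regular weights,
and hence is continuous in them. Disconnected lattices are limits of connected
ones, so (e) extends to them. Divide six voxels either into three pairs with
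weights $q$ or into two triangles with weights $q/2$. In both cases join the
other $N-6\ge2$ voxels to each other with weights $q/(N-7)$. Let $G_2$, $G_3$ and
$G$ be the generating polynomials, in variables $s_0,\dots,s_M$, of the molecule
numbers in a pair, in a triangle and in the remainder. Then (e) gives
$G_2^3\,G=G_3^2\,G$, and so $G_2^3=G_3^2$. By unique factorisation, each
irreducible factor of $G_2$ has even multiplicity. The quadratic form
$G_2=\sum_{a,b}\mu(a,b)s_as_b$ equals one at $s=(1,\dots,1)$, so it must be
$(\sum_a\rho_as_a)^2$ with $\sum_a\rho_a=1$. Since $\mu$ is symmetric,
$\mu(a,b)=\rho_a\rho_b$, and $\rho$ is its marginal.

\textbf{Time dependence}. Suppose that $\mu(t)=\rho(t)\otimes\rho(t)$. Then
$\rho^{\otimes N}T_{xy}$ is the sum of the two terms of $d(\rho^{\otimes N})/dt$
in which the derivative falls on voxel $x$ or on voxel $y$. Summing with the
weights $w_{xy}/q$ counts each voxel once, so $\rho(t)^{\otimes N}$ solves the
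vRDME. Conversely, suppose that $P(t)$ is always well mixed. Then so is
$dP/dt=PL_w$, and by Lemma 3, $P(t)$ solves the vRDME of the split lattice. There
voxels 1 and 2 have distribution $\mu(t)$, while voxels 1 and 3 remain
independent. As before, $\mu(t)$ factorises.

\textbf{Conservation laws}. The steady-state criterion survives when $T$ is
reducible. If $(\rho\otimes\rho)T=0$ with $\rho>0$, then the multinomial
constrained by the conservation laws is stationary. Conversely, let $P$ be a
well-mixed steady state on a spatial $q$-regular lattice with $N\ge4$. Suppose
that it gives weight to a vector with at least $R$ copies of each of
$X_0,\dots,X_M$, where $R$ is defined as in Section IV with $u=2$. Lemmas 3 and 1
give $PT_{12}=0$. This is Eq.~(\ref{cavity}) with voxels 1 and 2 in place of $U$,
with $T$ in place of $K^U$, and with no wall. Step 2 then supplies
$z=(z_0,\dots,z_M)>0$, and the first part of Step 3 gives $(z\otimes z)T=0$.
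Normalising $z$ yields $\rho$.

\subsection{Application: autocatalysis with pair annihilation}

Consider the open system
\begin{equation}\label{auto}
X_0\xrightarrow{k_0}X_1,\quad X_1\xrightarrow{k_1}X_0,\quad
X_1+X_0\xrightarrow{k_2}2X_1,\quad 2X_1\xrightarrow{k_3}2X_0,
\end{equation}
where $k_2$ and $k_3$ are rates per pair of neighbours. The complex $2X_0$ is
formed but never consumed, so this scheme is neither complex balanced nor region
balanced. With $z=\rho_1/\rho_0$, the equations $(\rho\otimes\rho)T=0$ for the
empty pair and for the full pair are
\begin{equation}
2k_1z+qk_3z^2=2k_0,\qquad 2z(k_0+qk_2)=z^2(2k_1+qk_3).
\end{equation}
Those for the mixed pairs follow by symmetry and conservation of probability.
Condition (a) therefore holds if and only if, for some $0<z<1$,
\begin{equation}\label{curve}
k_0=k_1z+\tfrac12qk_3z^2,\qquad k_2=\tfrac12k_3z(1-z).
\end{equation}
This is one relation among the four rate constants. When it holds, $n_1$ is
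exactly Binomial $(N,z/(1+z))$, however slow the diffusion. When it fails,
neighbours are correlated at every finite diffusion coefficient.

\subsection{Application: filling of an empty compartment}

Consider the cycle $2X_1\to2X_2\to2X_3\to2X_1$ with rates $k_1,k_2,k_3$. Let
$X_i$ be produced in empty voxels at rate $k_0\pi_i$, where
$\pi_i=k_i^{-1/2}/\sum_{j=1}^3k_j^{-1/2}$, and let every molecule decay at rate
$k_4$. Starting from an empty compartment, the one-voxel reactions alone give
\begin{equation}
\rho_i(t)=\frac{k_0\pi_i}{k_0+k_4}\bigl(1-e^{-(k_0+k_4)t}\bigr),\qquad i=1,2,3.
\end{equation}
The three fluxes $k_i\rho_i^2$ are equal at all times, so
$(\rho\otimes\rho)K^{(2)}=0$. By Statement 4, the global distribution of this
nonlinear irreversible system is Multinomial $(N,\rho(t))$ for all $t$.

\section{Open chemical systems with arbitrary rate constants}

We keep the setting of Section V, with weights $0$ or $1$, and impose no balance
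condition. We assume that the system is open in the sense that $K^{(1)}$ is
irreducible. Fix any positive probability vector $\rho$, with smallest entry
$\rho_{\min}$. Let $\Delta=\max Q-\min Q$, and let $\tau$ be the largest total
exit rate from a state of $T$. Let $\alpha$ be the largest constant such that,
for all positive $f$,
\begin{equation}\label{lsi}
\sum_{a\ne b}\rho_aK^{(1)}(a,b)\bigl(\sqrt{f_b}-\sqrt{f_a}\bigr)^2
\ge\alpha\sum_a\rho_af_a\ln\frac{f_a}{\langle f\rangle_\rho}.
\end{equation}
This is a logarithmic Sobolev constant of a finite connected graph, and so it is
positive \cite{DSC}. None of these quantities depends on $N$.

\textbf{Statement 5.} \emph{The relative entropy
$H=\sum_\eta P(\eta)\ln[P(\eta)/\nu(\eta)]$ of the steady state with respect to
$\nu=\rho^{\otimes N}$ satisfies}
\begin{equation}\label{bounds}
\frac{\rho_{\min}^4}{512\,q^4\tau^2}\,\Delta^2\;\le\;\frac HN\;\le\;
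\frac{\Delta^2}{2\alpha^2},
\qquad\quad
\sum_{a,b}Q(a,b)\,[C(a,b)-\rho_a\rho_b]\ge\frac{2\alpha H}{N}.
\end{equation}

\subsection{Derivation of Statement 5}

The upper bound follows the relative entropy method \cite{Yau}, which was applied
to the steady state of a one-species model in Ref.~\cite{GJMM}. We use two
standard facts. First, inequality (\ref{lsi}) holds with the same $\alpha$ for
the product $\nu$, when its left side is summed over the voxels \cite{DSC}.
Second, if changing one voxel changes a function $\Phi$ by at most $c$, then
\begin{equation}\label{transport}
|\langle\Phi\rangle_P-\langle\Phi\rangle_\nu|\le c\sqrt{NH/2}.
\end{equation}
This is the bounded differences inequality in its entropy form \cite{BLM}.

Keeping only the one-voxel reactions in Lemma 2, the first fact gives
$\langle V\rangle_P\ge\alpha H$. By Eq.~(\ref{V}) this is the last inequality in
Eq.~(\ref{bounds}). Moreover $\langle V\rangle_\nu=0$, and one voxel changes $V$
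by at most $\Delta$. Hence $\alpha H\le\Delta\sqrt{NH/2}$, which is the upper
bound.

For the lower bound we may assume that $\Delta>0$. Take $\Phi=L_wV$. Stationarity
gives $\langle\Phi\rangle_P=0$, while the definition of $V$ gives
$\langle\Phi\rangle_\nu=\langle V^2\rangle_\nu$. Write
$Q(a,b)=h(a)+h(b)+Q_2(a,b)$ with $h(a)=\sum_b\rho_bQ(a,b)$. Under $\nu$, the
variables $h(\eta_x)$ and $Q_2(\eta_x,\eta_y)$ for $x<y$ have zero mean and are
mutually uncorrelated. Therefore
\begin{equation}
\langle V^2\rangle_\nu=N\langle h^2\rangle_\nu
+\frac{N}{2q}\langle Q_2^2\rangle_\nu
\ge\frac{N}{2q}\langle Q^2\rangle_\nu
\ge\frac{N\rho_{\min}^2\Delta^2}{8q},
\end{equation}
where the last step uses that $|Q(a,b)|\ge\Delta/2$ for some $(a,b)$.

Each function $T_{xy}V$ is bounded in modulus by $2\tau\Delta$, and depends only
on $x$, $y$ and their neighbours. A given voxel thus affects only pairs which
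contain one of its $q$ neighbours, and at most $q^2$ such pairs occur in
Eq.~(\ref{Lw}). Hence Eq.~(\ref{transport}) holds for $\Phi$ with
$c=4q\tau\Delta$. This gives
$N\rho_{\min}^2\Delta^2/(8q)\le4q\tau\Delta\sqrt{NH/2}$, which is the lower
bound.

\subsection{Physical implications}

The upper bound does not involve the diffusion coefficients. It shows that the
product form is stable: a small imbalance costs a relative entropy per voxel of
second order.

The lower bound shows that the failure of condition (a) is not an artefact of
small compartments. Take $\rho$ to be the marginal of $C$. A voxel changes state
at rate at most $\tau$, so stationarity gives $\tau\rho_b\ge\rho_aK^{(1)}(a,b)$
for $a\ne b$. Since $K^{(1)}$ is irreducible, $\rho$ lies in a compact set of
positive vectors which is independent of $N$. On this set $\alpha$ is bounded
away from zero, and so is $\Delta$ if (a) fails. By Eq.~(\ref{bounds}),
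\emph{correlations between neighbours either vanish exactly for every $N$ or stay
bounded away from zero as $N\to\infty$ at fixed rates.}

\section{Summary and Conclusion}

We have extended the exact solution of Cianci, Smith and Grima to driven systems,
to molecules of various sizes and, for equal sizes, to time-dependent states. We
have also found where such extensions end. With inert crowders, region balance is
necessary and sufficient for a well-mixed steady state, subject to the roominess
condition. For equal sizes on a regular lattice, the criterion is that a
two-voxel distribution factorises. In neither case did we assume a functional
form for the solution.

Two physical conclusions follow. Complex balance of a point-particle network does
not ensure well-mixing once volume is excluded, because the balance must hold
separately in each reaction region. Furthermore, the sub-Poissonian noise found
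in Ref.~\cite{CSG} depends on the assumption of equal sizes, and can be reversed
by a modest volume fraction of larger molecules.

Several questions remain. We have no converse for unequal sizes in the absence of
single-voxel crowders. For general shapes, Eq.~(\ref{sol}) leaves the packing
numbers $W(n)$ to be evaluated. For unbalanced networks we have bounds rather
than a solution, and these bounds do not determine the Fano factors. Finally, all
of our results concern lattice models, and we have not compared them with
Brownian dynamics.

\appendix

\section{Two properties of finite master equations}

Both properties are standard, and we include their proofs for completeness.

\textbf{Lemma 1.} \emph{If $L_1$ and $L_2$ are finite rate matrices and
$P(L_1\otimes I+I\otimes L_2)=0$, then $P(L_1\otimes I)=0$.}

For a finite rate matrix, $e^{tL_i}$ converges as $t\to\infty$ to a matrix
$\Pi_i$ with $\Pi_iL_i=0$. The hypothesis gives $P=P(e^{tL_1}\otimes e^{tL_2})$
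for all $t$. Hence $P=P(\Pi_1\otimes\Pi_2)$, and the claim follows.

\textbf{Lemma 2.} \emph{Let $L$ be irreducible with steady state $P$, and let
$\nu$ be a positive probability distribution. Put $V=(\nu L)/\nu$ and $f=P/\nu$.
Then}
\begin{equation}\label{yau}
\langle V\rangle_P\ge\sum_{\eta\ne\eta'}\nu(\eta)L(\eta,\eta')
\Bigl(\sqrt{f(\eta')}-\sqrt{f(\eta)}\Bigr)^2 .
\end{equation}
\emph{In particular, $\langle V\rangle_P=0$ implies $P=\nu$.}

Write $f$ and $f'$ for $f(\eta)$ and $f(\eta')$. By definition
$\langle V\rangle_P=\sum_{\eta\ne\eta'}\nu(\eta)L(\eta,\eta')(f'-f)$.
Stationarity of $\langle\ln f\rangle_P$ gives
$\sum_{\eta\ne\eta'}\nu(\eta)L(\eta,\eta')f\ln(f'/f)=0$. Subtracting, and using
$\ln(f'/f)\le2(\sqrt{f'/f}-1)$, we obtain Eq.~(\ref{yau}). If the left side
vanishes, then $f$ is unchanged by every transition, and so $f=1$.

\section{A well-mixed solution does not depend on the lattice}

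\textbf{Lemma 3.} \emph{Let $w$ be a spatial $q$-regular lattice with $N\ge4$. If
$P$ and $PL_w$ are both invariant under permutations of the voxels, then
$PL_{w'}=PL_w$ for every $q$-regular $w'$.}

Put $Y_{xy}=Y_{yx}=PT_{xy}$. Since $P$ is invariant, a permutation $\sigma$ of
the voxels maps the vector $Y_{xy}$ to $Y_{\sigma(x)\sigma(y)}$. Take four
distinct voxels $x,x',y,y'$. Let $\sigma_1$ exchange $x$ with $x'$, and let
$\sigma_2$ exchange $y$ with $y'$. The operator $(1-\sigma_1)(1-\sigma_2)$
annihilates $PL_w$. It also annihilates every $Y$ except those with one index in
$\{x,x'\}$ and the other in $\{y,y'\}$. By Eq.~(\ref{Lw}) we obtain
\begin{equation}\label{four}
(w_{xy}-w_{x'y}-w_{xy'}+w_{x'y'})\,(Y_{xy}-Y_{x'y}-Y_{xy'}+Y_{x'y'})=0 .
\end{equation}

Suppose that the first factor vanished for all choices of the four voxels. Then
$w_{xy}-w_{x'y}$ would be the same for all $y\notin\{x,x'\}$. Its sum over these
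$y$ is zero by regularity, so $w_{xy}=w_{x'y}$. All weights would then be equal,
contrary to assumption. The second factor in Eq.~(\ref{four}) thus vanishes for
one choice of voxels. By permutation symmetry it vanishes for all choices.

It follows that $r_x=\frac12(Y_{xy}+Y_{xy'}-Y_{yy'})$ is unchanged when either
$y$ or $y'$ is replaced by a fourth voxel, and so depends only on $x$. From its
definition, $Y_{xy}=r_x+r_y$. For any $q$-regular $w'$ we therefore have
\begin{equation}
PL_{w'}=\frac1q\sum_{x<y}w'_{xy}(r_x+r_y)=\sum_xr_x ,
\end{equation}
which is independent of $w'$.

\begin{thebibliography}{99}
\bibitem{Gillespie} D. T. Gillespie, Annu. Rev. Phys. Chem. \textbf{58}, 35
(2007).
\bibitem{Zhou} H.-X. Zhou, G. Rivas and A. P. Minton, Annu. Rev. Biophys.
\textbf{37}, 375 (2008).
\bibitem{CSG} C. Cianci, S. Smith and R. Grima, \emph{Molecular finite-size
effects in stochastic models of equilibrium chemical systems}, J. Chem. Phys.
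\textbf{144}, 084101 (2016); arXiv:1510.03690.
\bibitem{vK} N. G. van Kampen, Phys. Lett. A \textbf{59}, 333 (1976).
\bibitem{HornJackson} F. Horn and R. Jackson, Arch. Ration. Mech. Anal.
\textbf{47}, 81 (1972).
\bibitem{ACK} D. F. Anderson, G. Craciun and T. G. Kurtz, Bull. Math. Biol.
\textbf{72}, 1947 (2010).
\bibitem{VuHasegawa} T. Van Vu and Y. Hasegawa, \emph{Diffusion-dynamics laws in
stochastic reaction networks}, arXiv:1805.03794.
\bibitem{ASY} D. F. Anderson, D. Schnoerr and C. Yuan, J. Math. Biol.
\textbf{80}, 1919 (2020).
\bibitem{CW} D. Cappelletti and C. Wiuf, SIAM J. Appl. Math. \textbf{76}, 411
(2016); arXiv:1507.02195.
\bibitem{MC} A. Movilla Miangolarra and M. Castellana, \emph{On non-ideal
chemical-reaction networks and phase separation}, arXiv:2204.13577.
\bibitem{Avanzini} F. Avanzini, T. Aslyamov and M. Esposito, \emph{Identifying
non-ideal reaction-diffusion systems unable to maintain diffusion
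out-of-equilibrium}, arXiv:2607.06030.
\bibitem{Acda} R. M. Acda, A. Parvez, A. T. Apsley, H. Youk and
Z. Luthey-Schulten, \emph{A free-energy approach for stochastic
reaction-drift-diffusion lattice simulations of crowded biological systems},
arXiv:2611.22902.
\bibitem{FM} L. Fredes and J.-F. Marckert, \emph{Invariant measures of discrete
interacting particle systems: algebraic aspects}, arXiv:1711.07713.
\bibitem{Jansen} S. Jansen, \emph{Thermodynamics of a hierarchical mixture of
cubes}, arXiv:1909.09546.
\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. \textbf{6}, 695
(1996).
\bibitem{Yau} H.-T. Yau, Lett. Math. Phys. \textbf{22}, 63 (1991).
\bibitem{GJMM} P. Gon\c{c}alves, M. Jara, R. Marinho and O. Menezes, \emph{CLT
for NESS of a reaction-diffusion model}, Probab. Theory Relat. Fields (2024).
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration
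Inequalities} (Oxford University Press, 2013), Chapter 8.
\end{thebibliography}

\end{document}
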